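\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fF}{\mathfrak F}
\newcommand{\tM}{\widetilde{\mathfrak M}}
\newcommand{\tL}{\widetilde{\mathfrak L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
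\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DCoh}{DCoh}

\title[Simple modules and critical K-theory]
{Simple modules of shifted quantum loop groups and critical K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every simple module in the category $\cO$ of a shifted quantum loop group of type $ADE$ is the whole critical K-theory of a graded triple quiver variety with an explicit potential. The analogous statement for critical cohomology with nilpotent support is false: in type $A_{11}$ we give a finite dimensional simple module which is obtained for no choice of the framing and of the framing terms of the potential.
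\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}
In Nakajima's theory \cite{N01}, the K-theory of a graded quiver variety is a costandard module of a quantum loop group, and the K-theory of its nilpotent subvariety is a standard module. The simple module appears only as the image of the second in the first. Varagnolo and Vasserot found that some simple modules become K-groups themselves once the variety carries a potential. By \cite[thm.~1.2]{VV1}, the Kirillov-Reshetikhin modules and the negative prefundamental modules are critical K-groups, and also critical cohomology groups, of graded quiver varieties. They expected the same for the modules which are reachable in the sense of cluster theory. In this paper we ask whether all simple modules can be obtained by varying the potential. The answer is yes in K-theory and no in cohomology.

The construction of \cite{VV1} has been extended in two ways. The first enlarges the list of modules which are entire critical K-groups. Non symmetric types are treated in \cite{VV2}. Naoi \cite{Na} obtains the snake modules of types $A$, $B$ and some minimal affinizations, by showing that they have a single dominant $\ell$-weight. The second covers all simple modules, but realizes them as subspaces. Negu\c t \cite{Ne}, using a theorem of Cao-Okounkov-Zhou-Zhou \cite{COZZ1}, identifies each $\ell$-weight space of any simple module with the image of an Euler class acting on a critical K-group. Actions of shifted Yangians on critical cohomology, for two independent framings, are constructed in \cite{COZZ2}. Here we obtain every simple module, real or not, as an entire critical K-group.

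A related question concerns $q$-characters. For reachable modules, their coefficients are the Euler characteristics of the quiver Grassmannians of a generic kernel, see \cite{HL16}, \cite{KKOP}. For other modules one may hope to keep such a formula by choosing a non generic representation. We show that this is impossible in general, and this is the obstruction in cohomology.

We now describe the sections and state the results. Section 2 computes the critical K-theory of a family of nodal cubics. Section 3 concerns the graded triple quiver variety $\tM=\bigsqcup_v\tM_v$ attached to an incoming and an outgoing framing $W^+$, $W^-$, and its nilpotent subvariety $\tL=\bigsqcup_v\tL_v$. The framing has \emph{type} $\Psi$ if $\dim W^+-\dim W^-$ is the divisor of the $\ell$-weight $\Psi$. A potential is \emph{admissible} if it is the sum of the cubic potential $\Tr(\eps[\alpha,\alpha^*])$ and of terms which involve the framing. All the potentials on triple quiver varieties in \cite{VV1} have this form. Hecke correspondences act on the critical K-theory of any admissible potential. In Section 4 we prove the following.

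\begin{theorem}\label{thm:A}
Let $Q$ be a Dynkin quiver and let $\zeta\in\C^\times$ be not a root of unity. Let $L(\Psi)$ be any simple module in the category $\cO$ of any shifted quantum loop group $\mathrm U^d_\zeta(L\mathfrak g)$. There are a framing of type $\Psi$ and an admissible potential $f$, given by \eqref{eq:f}, with the following properties.
\begin{enumerate}
\item We have $\crit(f)\subset f^{-1}(0)$.
\item The Hecke operators define a representation of $\mathrm U^d_\zeta(L\mathfrak g)$ on $K(\tM,f)$ which is isomorphic to $L(\Psi)$. The summand $K(\tM_v,f)$ is the $\ell$-weight space $L(\Psi)_v$.
\item If $L(\Psi)$ is a finite dimensional module of the quantum loop group, then $W^\pm$ are finite dimensional and $f$ has finitely many framing terms.
\end{enumerate}
\end{theorem}

The proof combines three observations.
\begin{itemize}[leftmargin=6mm]
\item[-] For every admissible potential, $L(\Psi)$ is a subquotient of $K(\tM,f)$. So an upper bound on dimensions is enough.
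\item[-] The critical K-group of $su+u^2+gs^3$ has dimension one if $g=0$, and vanishes if $g\neq0$, because the two branches of the node then lie on the same irreducible curve. We let $g$ be a function on Nakajima's variety. The K-group then consists of classes supported on $\{g=0\}$.
\item[-] If $g$ is very general, these are the classes supported on the nilpotent subvariety.
\end{itemize}
The second point uses that derived factorization categories, as defined in \cite{VV1}, need not be idempotent complete. This phenomenon, and the example of the nodal cubic, are discussed by Orlov \cite{O11}; see also \cite{KPS}. It has no counterpart for vanishing cycles. Section 5 shows that no other admissible potential can make up for this.

\begin{theorem}\label{thm:B}
Let $Q$ be the linearly oriented quiver of type $A_{11}$. Let $L=L(\Psi)$ be the finite dimensional simple module with highest monomial $Y_{6,1}^4\prod_{j=1}^6Y_{2j-1,\zeta^7}^2$.
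\begin{enumerate}
\item For every framing of type $\Psi$ and every admissible potential $f$, there is a $v$ such that $\dim H^\bullet(\tM_v,f)_{\tL_v}>\dim L_v$.
\item No finite dimensional graded module $E$ over the generalized preprojective algebra satisfies $\chi(\Gr_v(E))=\dim L_v$ for all $v$.
\end{enumerate}
\end{theorem}

The results have the following limits. We treat only symmetric finite types. For a general $\Psi$ the framing in Theorem \ref{thm:A} has infinitely many nonzero graded pieces, as in the limit construction of \cite{HJ12}; each $\tM_v$ involves finitely many of them. We do not decide whether all simple modules occur in critical K-theory with nilpotent support. Nor do we decide it for critical cohomology without support, when the critical set is not contained in $\tL$. Appendix A fixes our conventions on shifted quantum loop groups.

\subsection{Notation and conventions}
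Schemes are over $\C$ unless a field is specified. We write $K(Z)$ for the complexified Grothendieck group of coherent sheaves on $Z$. For a disjoint union, K-groups are direct sums over the components. We set $\Lambda_t(\cE)=\sum_nt^n\Lambda^n\cE$ and extend this multiplicatively to virtual bundles. The Euler characteristic of a variety $Z$ is $\chi(Z)$.

Let $I$ be the vertex set of $Q$, let $(c_{ij})$ be the Cartan matrix and let $h$ be the Coxeter number. For adjacent vertices, the orientation gives signs $o_{ij}=-o_{ji}$. Set $I^\sharp=I\times\C^\times$. The monoid $\N I^\sharp$ of finitely supported dimension vectors has the basis $(\delta_p)_{p\in I^\sharp}$.

\section{Critical K-theory}

\subsection{Derived factorization categories}
Let $X$ be a smooth quasi-projective variety, $f$ a regular function on $X$, and $Y$ its zero scheme. A factorization is a diagram of coherent sheaves $\cE_1\to\cE_0\to\cE_1$ in which both composites are multiplication by $f$. Let $\DCoh(X,f)$ be the derived factorization category of \cite{EP15}, \cite[\S2.2]{VV1}, and let $K(X,f)$ be its complexified Grothendieck group. A coherent sheaf on $Y$ is a factorization with $\cE_1=0$. This gives a map $\Upsilon:K(Y)\to K(X,f)$.

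If $f$ is nonzero on each component, then $\Upsilon$ comes from an equivalence of the singularity category of $Y$ with $\DCoh(X,f)$, see \cite[\S2.7]{EP15}. We need two consequences. Both are trivial on a component where $f=0$.
\begin{itemize}[leftmargin=11mm]
\item[(O1)] If $U\subset X$ is open and contains $\crit(f)$, then $K(X,f)=K(U,f)$, see \cite[prop.~1.14]{O04}.
\item[(O2)] Let $\varpi:X'\to X$ be an \'etale map of quasi-projective varieties which is an isomorphism over a closed subscheme containing $Y\cap\crit(f)$. Then $\varpi^*:K(X,f)\to K(X',f\circ\varpi)$ is injective.
\end{itemize}
For (O2), the pull-back of singularity categories is fully faithful with dense image by \cite[cor.~3.5]{O11}, and such a functor is injective on Grothendieck groups by \cite[cor.~2.3]{T97}.

Define $\partial:K(X)\to K(Y)$ by $\partial[\cF]=[\Coker f]-[\Ker f]$, where $f$ acts on $\cF$. We identify $K(Y)$ with the Grothendieck group of complexes on $X$ with cohomology supported on $Y$. The next lemma is standard when the functions are nonzero, see \cite[\S2.1]{VV2}. We need it without this assumption.

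\begin{lemma}\label{lem:Upsilon}
\hfill
\begin{enumerate}
\item The map $\Upsilon$ is surjective and $\Upsilon\circ\partial=0$.
\item It commutes with tensor products by vector bundles, with projective pushforwards, and with pull-backs by morphisms of smooth varieties compatible with the functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cE$ be a factorization with first map $\phi:\cE_1\to\cE_0$. The contractible factorization $\cE_1\xrightarrow{1}\cE_1\xrightarrow{f}\cE_1$ maps to $\cE$ by $(1,\phi)$. Hence
\begin{equation}\label{eq:class}
[\cE]=\Upsilon([\Coker\phi]-[\Ker\phi]).
\end{equation}
This gives the surjectivity. Applied to $\cF\xrightarrow{f}\cF\xrightarrow{1}\cF$, it gives $\Upsilon\circ\partial=0$.

In (b) the case of tensor products is clear. Pushforwards are computed on both sides by the same \v Cech complex. For pull-backs, consider a bounded complex $(C,d)$ with a map $s$ of degree $-1$ such that $s^2=0$ and $ds+sd=f$. The canonical truncations of $C$ are stable under $s$. Applying \eqref{eq:class} to their successive quotients shows that the factorization $(C,d+s)$ has class $\sum_n(-1)^n\Upsilon[H^n(C)]$. Any coherent sheaf on $Y$ has a finite locally free resolution on $X$ of this form: resolve it over the Koszul algebra of $f$ and truncate. It remains to apply the formula to this resolution and to its pull-back.
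\end{proof}

\subsection{A family of nodal cubics}\label{sec:nodal}
Let $S$ be a smooth quasi-projective variety with vector bundles $\cG$ and $\cE$. Fix a section $\mu$ of $\cG^\vee$, a section $\sigma$ of $\cE$, and a cubic form $P$ on $\cE$. Let $U$ be the total space of $\cG\oplus\cE^\vee\oplus\cE$, with fiber coordinates $(\eps,b,b^*)$. Set
$$u=\langle b,\sigma\rangle,\qquad f=\langle\mu,\eps\rangle+\langle b,b^*\rangle+u^2+P(b^*),\qquad g=P(\sigma).$$
Consider the closed subschemes $M=\{\mu=0\}$ and $D=\{\mu=g=0\}$ of $S$.

\begin{proposition}\label{prop:nodal}
The space $K(U,f)$ is a quotient of the image of $K(D)\to K(M)$.
\end{proposition}

\begin{proof}
Let $Y$ be the zero scheme of $f$. The equations $\mu=g=0$ and $b^*=-u\sigma$ define a subscheme $\Lambda\subset Y$, which is a vector bundle over $D$. Pulling back to $\Lambda$ and applying $\Upsilon$ gives a map $\Phi:K(D)\to K(U,f)$. We show that $\Phi$ is surjective and that it vanishes on the kernel of $K(D)\to K(M)$.

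\emph{Step 1: surjectivity.} Let $Z$ be a closed subscheme or a point of $S$. Let $U_Z$, $Y_Z$, $\Lambda_Z$ be the base changes, and let $C(Z)$ be the cokernel of $\partial:K(U_Z)\to K(Y_Z)$. By Lemma \ref{lem:Upsilon}, the space $K(U,f)$ is a quotient of $C(S)$. If $Z$ is integral with generic point $\xi$, the localization sequences show that the kernel of $C(Z)\to C(\xi)$ is spanned by the images of the $C(Z')$ with $Z'\subsetneq Z$. By Noetherian induction it suffices to prove that $C(\xi)=0$ if $\xi\notin D$, and that $C(\xi)$ is spanned by $[\cO_{\Lambda_\xi}]$ if $\xi\in D$.

We work over the residue field $k$ of $\xi$. If $f$ vanishes on $U_\xi$, then $\Lambda_\xi=U_\xi$ is an affine space and the claim is clear. Otherwise $[\cO_{Y_\xi}]=\partial[\cO_{U_\xi}]$ is zero in $C(\xi)$. If $\mu(\xi)\ne0$, then $Y_\xi$ is an affine space, so $C(\xi)=0$.

Assume that $\mu(\xi)=0$. Let $B\subset U_\xi$ be the linear subspace $\{b^*\in k\sigma\}$. Outside $B$, the linear form $\langle b,b^*\rangle$ in $b$ is not a multiple of $u$, so we can solve $f=0$ for it. Thus $Y_\xi\setminus B$ is smooth over an open subset of the affine space $\cE_\xi$, with affine spaces as fibers. By \cite[\S7, prop.~4.1]{Q73} its K-group is spanned by the structure sheaf. Hence $K(Y_\xi\cap B)$ maps onto $C(\xi)$.

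If $\sigma(\xi)=0$, then $B=\Lambda_\xi$ and we are done. Otherwise, write $b^*=s\sigma$ on $B$. Then $Y_\xi\cap B$ is the product of an affine space with the plane curve
$$su+u^2+g(\xi)s^3=0.$$
Its structure sheaf has class $\partial[\cO_B]$, which is zero in $C(\xi)$. If $g(\xi)\neq0$, the curve is integral, and its normalization is the affine line with coordinate $\tau=u/s$, since $s=-\tau(\tau+1)/g(\xi)$. So closed points have class zero, the K-group is spanned by the structure sheaf, and $C(\xi)=0$. If $g(\xi)=0$, the curve is the union of the lines $u=0$ and $s=-u$. Its K-group is spanned by its structure sheaf and that of the second line, which corresponds to $\Lambda_\xi$.

\emph{Step 2: relations.} At a critical point of $f$, differentiating in $b$ gives $b^*=-2u\sigma$, so $\langle b,b^*\rangle=-2u^2$. Differentiating in $\eps$ and $b^*$ gives $\mu=0$ and $\langle b,b^*\rangle+3P(b^*)=0$. Thus $f=-u^2/3$ there, and $Y\cap\crit(f)\subset\{u=0\}$. Let $U'\subset U\times\mathbb A^1$ be defined by
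$$\tau+gu\tau^3=1,\qquad 1+3gu\tau^2\ne0.$$
The projection $\varpi:U'\to U$ is \'etale, and it is an isomorphism over $\{gu=0\}$. By (O2), the map $\varpi^*$ is injective on $K(U,f)$.

Let $\Lambda'\subset U'$ be the closed subscheme $\{\mu=0,\ b^*=-\tau u\sigma\}$. On it we have $f=u^2(1-\tau-gu\tau^3)=0$. It is \'etale over a vector bundle on $M$, hence flat over $M$. So it defines a map $\Phi':K(M)\to K(U',f\circ\varpi)$. Over $D$ we have $\tau=1$, so the restriction of $\Lambda'$ to $D$ is $\varpi^{-1}(\Lambda)$. Therefore $\varpi^*\circ\Phi$ is the composition of $K(D)\to K(M)$ with $\Phi'$.
\end{proof}

\subsection{Very general hypersurfaces}
The next lemma combines two familiar arguments on algebraic cycles, the use of the universal hypersurface and the use of norms.

\begin{lemma}\label{lem:general}
Let $M$ be a quasi-projective scheme over a subfield $k_0\subset\C$ such that $K(M)\to K(M_\C)$ is surjective. Let $g_1,\dots,g_r$ be functions on $M$, with common zero locus $Z$. Let $\eta_1,\dots,\eta_r\in\C$ be algebraically independent over $k_0$, and let $D=\{\sum_j\eta_jg_j=0\}$. Then $K(D_\C)$ and $K(Z_\C)$ have the same image in $K(M_\C)$.
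\end{lemma}

\begin{proof}
By the localization sequence we may replace $M$ by $M\setminus Z$. We must then prove that the pushforward $i_*$ from $D_\C$ to $M_\C$ is zero. Set $k=k_0(\eta_1,\dots,\eta_r)$. The universal hypersurface in $M\times\mathbb A^r$ is a vector bundle over $M$, and $D_k$ is its generic fiber over $\mathbb A^r$. So $K(D_k)$ is spanned by the pull-backs of the sheaves $\cF$ on $M$. Such a pull-back is the cokernel of the injective endomorphism $\sum_j\eta_jg_j$ of $\cF_k$. Hence $i_*=0$ over $k$.

Let $\beta\in K(D_\C)$. By hypothesis $i_*\beta=\gamma_\C$ for some $\gamma\in K(M_k)$. The class $\beta$ and this equality are defined over a finitely generated extension of $k$, hence over a smooth $k$-variety. Restricting to a closed point, we find a finite extension $k'/k$ and $\beta'\in K(D_{k'})$ with $i_*\beta'=\gamma_{k'}$. Pushing forward to $k$ gives $[k':k]\gamma\in i_*K(D_k)=0$.
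\end{proof}

\section{Quiver varieties and Hecke operators}

\subsection{Basics on quiver varieties}

\subsubsection{Triple quiver varieties}
The graded triple quiver has vertex set $I^\sharp$ and one arrow $(i,\lambda)\to(j,\zeta^{c_{ij}}\lambda)$ whenever $c_{ij}\ne0$. It has no loops. The arrows with $i=j$ are denoted $\eps$. The others are denoted $\alpha$ or $\alpha^*$ according to the orientation, and we call them double arrows. The generalized preprojective algebra is the quotient of the path algebra by the relations $[\alpha,\alpha^*]=[\eps,\alpha]=[\eps,\alpha^*]=0$.

A \emph{framing} is a pair $W^+,W^-$ of $I^\sharp$-graded vector spaces whose graded pieces have finite dimensions $w_p^\pm$. It has \emph{type} $\Psi$ if
$$w^+_{i,\lambda}-w^-_{i,\lambda}=\ord_\lambda\Psi_i\qquad\text{for all }(i,\lambda)\in I^\sharp .$$
A framed representation is a representation $V$ of the graded triple quiver with graded maps $A^+:W^+\to V$ and $A^-:V\to W^-$. It is stable if $\Ker A^-$ contains no nonzero subrepresentation. Let $\tM_v$ be the moduli space of stable framed representations of dimension $v\in\N I^\sharp$. It is smooth and quasi-projective, it carries tautological bundles $\cV_p$, and $\tM_0$ is a point. Let $\tL_v\subset\tM_v$ be the locus where $A^+=0$ and $V$ is nilpotent. It is the zero fiber of the map to the affine quotient, hence it is projective.

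\subsubsection{Potentials}
A \emph{path function} is a matrix coefficient of $A^-\pi A^+$, where $\pi$ is a path. A potential $f$ is \emph{admissible} if $f-\Tr(\eps[\alpha,\alpha^*])$ is a linear combination of nonempty products of path functions, with finitely many nonzero terms on each $\tM_v$. If we choose bases of $W^\pm$ and merge the framing into one vertex of dimension one, these products are traces of cyclic words.

\subsubsection{Nakajima's quiver varieties}\label{sec:Nak}
Let $W$ be an $I^\sharp$-graded space with finite dimensional graded pieces. Consider the tuples $(\alpha,\alpha^*,a,a^*)$, where $a:V_{i,\lambda}\to W_{i,\lambda/\zeta}$ and $a^*:W_{i,\lambda\zeta}\to V_{i,\lambda}$, such that $\Ker a$ contains no nonzero subspace stable under the double arrows. Let $S_v$ be their moduli space, which is smooth and quasi-projective. Set $\mu=[\alpha,\alpha^*]+a^*a$. The graded quiver variety is $\fM_v=\{\mu=0\}\subset S_v$, and its nilpotent subvariety is $\fL_v=\{\mu=0,\ a^*=0\}$. We use the following result of Nakajima, see \cite[\S\S7, 13, 14]{N01} and \cite[\S3.1.5]{VV1}.
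\begin{itemize}[leftmargin=11mm]
\item[(N)] Let $W$ be finite dimensional, of graded dimension $w$. Then $K(\fM_v)$ is finite dimensional, and the image of $K(\fL_v)\to K(\fM_v)$ has dimension $\dim L(\Psi_w)_v$.
\end{itemize}

\subsubsection{Hecke correspondences}
Fix $p\in I^\sharp$. Let $\fP\subset\tM_v\times\tM_{v+\delta_p}$ be the variety of pairs in which the first framed representation is contained in the second. Let $\pi_1,\pi_2$ be the projections and $\cL=\pi_2^*\cV_p/\pi_1^*\cV_p$. All arrows act by zero on the quotient, so $f\circ\pi_1=f\circ\pi_2$ for each admissible $f$. Set
$$\cN^+_p=W^+_p\oplus\bigoplus_{p'\to p}\cV_{p'},\qquad \cN^-_p=W_p^-\oplus\bigoplus_{p\to p'}\cV_{p'}.$$
By stability $\cV_p$ is a subbundle of $\cN_p^-$, and $\pi_1$ is the bundle of lines $\cL$ in $\cN^-_p/\cV_p$. So $\fP$ is smooth. Through $\pi_2$, it is the zero locus of a section of $\Hom(\cN_p^+,\cL)$ on the bundle of quotient lines of $\cV_p$. This section is regular, because $\dim\tM_{v+\delta_p}-\dim\tM_v$ is equal to $\operatorname{rk}\cN_p^++\operatorname{rk}\cN_p^--2v_p-1$.

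Let $\fF_v$ be the variety of points of $\tL_v$ with a complete flag of subrepresentations, and let $\rho:\fF_v\to\tM_v$ be the projection. Each component of $\fF_v$ is a fiber product of Hecke correspondences starting from $\tM_0$, hence a tower of projective bundles. Define a bilinear form on $K(\fF_v)$ by
$$\beta_v(\phi,\phi')=\chi(\fF_v,\phi'\otimes\rho^*\rho_*\phi).$$

\subsection{Hecke operators}
Fix a framing of type $\Psi$. The residue computations below are of the kind used in \cite{VV1}, \cite{COZZ2}, and Proposition \ref{prop:lower}(b) is a form of the residue description of simple modules in \cite{Ne}. We give the proofs in the form we need.

For each vertex $(j,\lambda)$ take $v_{j,\lambda}$ complex variables close to $\lambda$, and say that they have color $j$. Let $y=(y_r)$ be the collection of all these variables, and let $j_r$ be the color of $y_r$. Consider a holomorphic germ in $y$ which is symmetric in the variables of each vertex. It defines a class in $K(\tM_v)$, by substituting $\lambda$ times the K-theoretic Chern roots of $\cV_{j,\lambda}$. This makes sense because classes of rank zero are nilpotent. These classes form a finite dimensional subring $\cT_v$. Set $\cT=\bigoplus_v\cT_v$. For $p=(i,\lambda)$, a germ $\theta(z;y)$ with $z$ close to $\lambda$ defines in the same way a class on $\fP$, by substituting $z=\lambda\cL$.

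Let $\Theta_p^-(z;y)=\Lambda_{-\lambda/z}(\cN_p^+-\cV_p)$ and $\Theta_p^+(z;y)=\Lambda_{-z/\lambda}\big((\cV_p-\cN_p^-)^\vee\big)$, viewed as rational functions. The pushforward formula for projective bundles and the Koszul resolution give
\begin{equation}\label{eq:push}
\pi_{2*}\theta=\sum_{r\in p}(\theta\,\Theta_p^-)(y_r;y\setminus y_r),\qquad
\pi_{1*}\theta=-\oint_\lambda(\theta\,\Theta_p^+)(z;y).
\end{equation}
The sum is over the variables attached to $p$. The symbol $\oint_\lambda$ is the integral against $dz/(2\pi\sqrt{-1}z)$ over a small circle around $\lambda$, the distances of the $y_r$ to their base points being much smaller than its radius.

Set $\omega_{ii}(z,u)=(\zeta^{-2}z-u)/(z-u)$. Set $\omega_{ij}(z,u)=o_{ij}(\zeta z-u)$ if $c_{ij}=-1$, and $\omega_{ij}=1$ if $c_{ij}=0$. Then $\omega_{ij}(z,u)/\omega_{ji}(u,z)$ is the function $g_{ij}(z,u)$ in \eqref{eq:g}. Define
\begin{gather*}
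\kappa_p^-(z;y)=(z-\lambda)^{w_p^+}\prod_r\omega_{ij_r}(z,y_r),\qquad
\kappa_p^+(z;y)=\Psi_i(z)(z-\lambda)^{-w_p^+}\prod_r\omega_{j_ri}(y_r,z)^{-1},\\
\psi_i(z;y)=\kappa_p^+(z;y)\,\kappa_p^-(z;y)=\Psi_i(z)\prod_rg_{ij_r}(z,y_r).
\end{gather*}
Near the base point, $\kappa_p^\pm$ and $\Theta_p^\pm$ have the same zeros and poles, factor by factor. So the germs
$$\tau^-_p=\kappa^-_p/\Theta^-_p,\qquad \tau^+_p=-(\zeta-\zeta^{-1})^{-1}\kappa^+_p/\Theta^+_p$$
are holomorphic and invertible. The \emph{Hecke operators} are
$$x^-_{p,n}=\pi_{2*}\big(z^n\tau_p^-\otimes\pi_1^*(-)\big),\qquad x^+_{p,n}=\pi_{1*}\big(z^n\tau_p^+\otimes\pi_2^*(-)\big),$$
together with the multiplications $\psi^+_{i,n}$, $\psi^-_{i,n}$ by the coefficient of $z^{-n}$ in the expansions of $\psi_i(z;y)$ at $\infty$ and at $0$. They act on $K(\tM)$. If $f$ is admissible with zero scheme $Y$, they also act on $K(Y)$ and on $K(\tM,f)$. On the last space they are convolutions with elements of the critical convolution algebra of \cite{VV1}. Whenever the sum is finite on each vector, we set $x^\pm_{i,n}=\sum_\lambda x^\pm_{(i,\lambda),n}$.

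\begin{lemma}\label{lem:relations}
The Hecke operators preserve $\cT$. On $\cT$ the operators $x^\pm_{i,n}$ are well defined and satisfy \eqref{eq:A1} and \eqref{eq:A2}.
\end{lemma}

\begin{proof}
By \eqref{eq:push}, for each germ $\phi$ we have
\begin{align*}
(x^-_{p,n}\phi)(y)&=\sum_{r\in p}y_r^n\,\kappa_p^-(y_r;y\setminus y_r)\,\phi(y\setminus y_r),\\
(x^+_{p,n}\phi)(y)&=\frac1{\zeta-\zeta^{-1}}\oint_\lambda z^n\kappa_p^+(z;y)\,\phi(y\cup z).
\end{align*}
So $\cT$ is preserved. On $\cT_v$ the operator $x^+_{p,n}$ vanishes unless $v_p>0$. Suppose that $p=(i,\lambda)$ is neither in the support of $v$ nor adjacent to it, and that $\lambda$ is not a pole of $\Psi_i$. On $\tM_{v+\delta_p}$ the line bundle $\cV_p$ embeds in the trivial bundle $W_p^-$, so $(\cV_p-1)^{w_p^-}=0$. Since $w_p^+\geq w_p^-$, we get $x^-_{p,n}\cT_v=0$. Thus the sums are finite.

The relation \eqref{eq:A1} follows from $\psi_i(z;y\cup u)=\psi_i(z;y)g_{ij}(z,u)$, where $u$ has color $j$. Next, we expand $x^+_{p,m}x^-_{p',n}\phi$ according to the variable removed from $y\cup z$. In the term where $y_r$ is removed, we use
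$$\kappa_p^+(z;y)\,\kappa_{p'}^-\big(y_r;(y\setminus y_r)\cup z\big)=\kappa_p^+(z;y\setminus y_r)\,\kappa_{p'}^-(y_r;y\setminus y_r).$$
These terms add up to $x^-_{p',n}x^+_{p,m}\phi$. The variable $z$ can be removed only if $p=p'$. Hence
$$(\zeta-\zeta^{-1})[x^+_{p,m},x^-_{p',n}]\,\phi=\delta_{pp'}\,\phi\oint_\lambda z^{m+n}\psi_i(z;y).$$
Summing over $\lambda$ and applying the residue theorem gives \eqref{eq:A2}.
\end{proof}

\begin{proposition}\label{prop:lower}
\hfill
\begin{enumerate}
\item For each admissible $f$, the space $K(\tM,f)$ has a graded subquotient for the Hecke operators which is isomorphic to $L(\Psi)$. Its piece of degree $v$ is $L(\Psi)_v$.
\item The dimension of $L(\Psi)_v$ is the rank of $\beta_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cB$ be the free algebra on the symbols $x^\pm_{p,n}$, $\psi^\pm_{i,n}$. Let $H=\bigoplus_vH_v$ be a graded $\cB$-module with $H_0=\C\cdot1$, and let $\varphi_H(x)$ be the coefficient of $1$ in $x\cdot1$. Then
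$$\overline H=\cB/\{x\in\cB\,;\,\varphi_H(\cB x)=0\}$$
is a graded subquotient of $H$ which depends only on $\varphi_H$. The maps
$$\cT\hookrightarrow K(\tM)\longleftarrow K(Y)\xrightarrow{\ \Upsilon\ }K(\tM,f)$$
are $\cB$-linear, the last one by Lemma \ref{lem:Upsilon}. They are isomorphisms in degree $0$. So the four modules have the same $\varphi_H$, and $\overline\cT$ is a subquotient of $K(\tM,f)$.

Let $\cA$ be the free algebra on the symbols $x^\pm_{i,n}$, $\psi^\pm_{i,n}$. The space $\cT_v$ is the generalized eigenspace of the $\psi^\pm_{i,n}$ in $\cT$ for the $\ell$-weight $\Psi A^{-v}$, and these $\ell$-weights are distinct. So $\cT$ has the same submodules over $\cA$ and over $\cB$. Hence $\overline\cT$ is the quotient of $\cA$ defined in the same way by the functional $\varphi_\cT$ on $\cA$. The relations \eqref{eq:A1} and \eqref{eq:A2} move the $x^+$ to the right and the $x^-$ to the left of any monomial. They therefore determine this functional from $\Psi$. The same relations hold in the simple module $L(\Psi)$, so the functional is also that of its highest weight vector. Thus $\overline\cT=L(\Psi)$, which proves (a).

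It follows that $\dim L(\Psi)_v$ is the rank of the pairing, given by $\varphi_\cT$, between the monomials in the $x^+_{p,n}$ and the monomials in the $x^-_{p,n}$ of total dimension $v$. Fix a component of $\fF_v$, with successive quotients $z_1,\dots,z_l$ at the vertices $p_1,\dots,p_l$. Since $\pi_1$ is flat, base change gives
$$x^-_{p_l,n_l}\cdots x^-_{p_1,n_1}\cdot1=\rho_*\big(\tau z_1^{n_1}\cdots z_l^{n_l}\big),\qquad
x^+_{p_1,n_1}\cdots x^+_{p_l,n_l}\phi=\chi\big(\tau'z_1^{n_1}\cdots z_l^{n_l}\otimes\rho^*\phi\big).$$
Here $\tau$ and $\tau'$ are invertible classes on this component which do not depend on the exponents. The monomials in the $z_r$ span the K-theory of the component. This proves (b).
\end{proof}

\begin{corollary}\label{cor:N}
Let $W$ be as in $\S\ref{sec:Nak}$, possibly infinite dimensional, and assume that
\begin{equation}\label{eq:w}
w_{i,\lambda\zeta}-w_{i,\lambda/\zeta}=\ord_\lambda\Psi_i\qquad\text{for all }(i,\lambda)\in I^\sharp.
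\end{equation}
Then $K(\fM_v)$ is finite dimensional and the image of $K(\fL_v)\to K(\fM_v)$ has dimension $\dim L(\Psi)_v$.
\end{corollary}

\begin{proof}
The framing $W^\pm_{i,\lambda}=W_{i,\lambda\zeta^{\pm1}}$ has type $\Psi$. Let $W'$ be the sum of the pieces $W_{i,\lambda\zeta^{\pm1}}$ with $v_{i,\lambda}>0$. It is finite dimensional, and the framing attached to it has type $\Psi_{w'}$. Replacing $W$ by $W'$ changes none of $\fM_v$, $\fL_v$, $\beta_v$. So $\dim L(\Psi)_v=\dim L(\Psi_{w'})_v$ by Proposition \ref{prop:lower}(b), and we apply (N).
\end{proof}

\section{Critical K-theory and simple modules}

\subsection{The potential}
Fix $\Psi$. Let $w$ be the solution of \eqref{eq:w} whose minimum on each set $\{i\}\times\lambda\zeta^{2\Z}$ is $0$. It exists, and has countable support, because $\Psi_i$ has finitely many zeros and poles. Let $W$ have graded dimension $w$ and fix a homogeneous basis of it. We take the framing
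$$W^+_{i,\lambda}=W_{i,\lambda\zeta}\oplus W_{i,\lambda\zeta},\qquad W^-_{i,\lambda}=W_{i,\lambda/\zeta}\oplus W_{i,\lambda\zeta},$$
which has type $\Psi$. We write $A^+=(a^*,b^*)$ and $A^-=(a,b)$.

Let $t$ run over the composable triples $(e^\vee,\pi,e)$, where $e$ is a basis vector of $W$, $e^\vee$ is a vector of the dual basis, and $\pi$ is a path in the double arrows of length $|t|\leq h-2$. Set
$$m_t=e^\vee(a\pi a^*e),\qquad m'_t=e^\vee(a\pi b^*e),\qquad N=3\cdot h!,\qquad n_t=N/(|t|+2).$$
Each $n_t$ is an integer $\geq3$.

The varieties $\fM_v$ and the functions $m_t$ are defined over $\mathbb Q$. Countably many $\fM_v$ are nonempty, and each $K(\fM_v)$ is finite dimensional. So there is a countable subfield $k_0\subset\C$ over which a basis of every $K(\fM_v)$ is defined. Choose numbers $\eta_t\in\C$ which are algebraically independent over $k_0$. We define the admissible potential
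\begin{equation}\label{eq:f}
f=\Tr(\eps[\alpha,\alpha^*])+\Tr(a\eps a^*)+\Tr(bb^*)+\Tr(ba^*)^2+\sum_t\eta_t\,m_t^{\,n_t-3}(m'_t)^3 .
\end{equation}
Its first two terms form the potential $\mathbf w_1$ of \cite{VV1}.

Let $U_v\subset\tM_v$ be the open subset where $(\alpha,\alpha^*,a,a^*)$ is stable in the sense of \S\ref{sec:Nak}. Forgetting $\eps,b,b^*$ makes it a vector bundle over $S_v$.

\begin{lemma}\label{lem:crit}
\hfill
\begin{enumerate}
\item The critical set of $f$ on $\tM_v$ is contained in $U_v\cap f^{-1}(0)$.
\item The common zero locus of the functions $m_t$ in $\fM_v$ is $\fL_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\C^\times$ act with weight $-1$ on $\alpha,\alpha^*,a,a^*$, and with weights $2N+2$, $N+1$, $N-1$ on $\eps$, $b$, $b^*$. Then $m_t$ has weight $-(|t|+2)$ and $m'_t$ has weight $N-(|t|+2)$. So $f$ has weight $2N$, and it vanishes at its critical points.

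At a critical point, let $V'$ be the intersection of the kernels of the maps $a\pi$, where $\pi$ runs over all paths in the double arrows. It is stable under the double arrows. The equation $\partial f/\partial b^*=0$ expresses $b$ as a sum of maps which factor through some $a\pi$. So $b$ vanishes on $V'$. Similarly, $\partial f/\partial a^*=0$ shows that $a\eps$ vanishes on $V'$, and the derivatives along the double arrows show that $[\eps,\alpha]$ and $[\eps,\alpha^*]$ vanish on $V'$. Hence $a\pi\eps V'=a\eps\pi V'=0$ for all $\pi$. So $V'$ is a subrepresentation contained in $\Ker A^-$, and $V'=0$. This proves (a).

The preprojective algebra of $Q$ is zero in degrees $>h-2$. On $\fM_v$, a path of length $>h-2$ is therefore a linear combination of products $\pi'a^*a\pi''$ with shorter $\pi'$ and $\pi''$. If all $m_t$ vanish, then $a\pi a^*=0$ for all $\pi$ by induction on the length. Stability gives $a^*=0$. The converse is clear.
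\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Part (a) is in Lemma \ref{lem:crit}. In the situation of (c), the divisor of $\Psi$ is that of some $\Psi_{w'}$ with $w'\in\N I^\sharp$. Then $w=w'$, so $W$ is finite dimensional and there are finitely many $t$.

We prove (b). By Lemma \ref{lem:crit}(a) and (O1) we have $K(\tM_v,f)=K(U_v,f)$. The pair $(U_v,f)$ is of the form studied in \S\ref{sec:nodal}, with $S=S_v$. The bundles $\cG$ and $\cE$ parametrize $\eps$ and $b^*$, and $b$ lies in $\cE^\vee$ through the trace pairing. The remaining data are
$$\mu=[\alpha,\alpha^*]+a^*a,\qquad\sigma=a^*,\qquad P(b^*)=\sum_t\eta_tm_t^{\,n_t-3}(m_t')^3 .$$
So $M=\fM_v$ and $g=\sum_t\eta_tm_t^{\,n_t}$. By Proposition \ref{prop:nodal}, the space $K(\tM_v,f)$ is a quotient of the image of $K(\fM_v\cap\{g=0\})$ in $K(\fM_v)$. By Lemmas \ref{lem:general} and \ref{lem:crit}(b), this is the image of $K(\fL_v)$. Corollary \ref{cor:N} now gives
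$$\dim K(\tM_v,f)\leq\dim L(\Psi)_v<\infty$$
for every $v$. Hence the subquotient in Proposition \ref{prop:lower}(a) is the whole of $K(\tM,f)$. In particular the sums $x^\pm_{i,n}$ are defined on this space, and they satisfy all the relations of $\mathrm U^d_\zeta(L\mathfrak g)$. \qed

\section{Critical cohomology and simple modules}

\subsection{Monodromy}
Fix a framing of type $\Psi$ and an admissible potential $f$. Let $\phi_f\to\C\to\psi_f\xrightarrow{+1}$ be the triangle of vanishing and nearby cycles of the constant sheaf, on the zero fiber $Y$ of $f$ in $\tM_v$. Up to a shift, the critical cohomology $H^\bullet(\tM_v,f)_{\tL_v}$ of \cite[\S2.4]{VV1} is the cohomology of $\phi_f$ with support in $\tL_v$. Since $\phi_f$ is self-dual up to a shift and $\tL_v$ is compact, it is dual to
$$\cH_v=H^\bullet(\tL_v,\phi_f).$$

\begin{proposition}\label{prop:monodromy}
We have $\dim\cH_v\geq\dim L(\Psi)_v$. If equality holds, then
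$$\chi(\crit(f)\cap\tL_v)=\dim L(\Psi)_v .$$
\end{proposition}

\begin{proof}
For $\phi\in K(\fF_v)$, the class $\ch(\rho_*\phi)$ is even and vanishes on $\tM_v\setminus Y$. So its image in $H^\bullet(\tL_v,\psi_f)$ is zero, and its restriction to $\tL_v$ lies in the image of $\cH_v\to H^\bullet(\tL_v)$. By the Riemann-Roch theorem, this restriction determines the linear form $\beta_v(\phi,-)$. By Proposition \ref{prop:lower}(b), these restrictions therefore span a space of dimension at least $\dim L(\Psi)_v$. This gives the inequality.

If equality holds, then $\cH_v$ embeds in the even part of $H^\bullet(\tL_v)$. So it is even and its monodromy is trivial. The Lefschetz number of the monodromy on $\cH_v$ is then $\dim L(\Psi)_v$. This number is also the integral over $\tL_v$, with respect to the Euler characteristic, of the Lefschetz numbers on the stalks of $\phi_f$. By A'Campo's theorem \cite{A73}, the Lefschetz number of the monodromy on the Milnor fiber of a function on a manifold is $0$ at any critical point, and $1$ at any other point. So the integrand is the characteristic function of $\crit(f)$.
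\end{proof}

\subsection{The module}
From now on $Q$, $L$ and $\Psi$ are as in Theorem \ref{thm:B}. We write $(s,t)\in\Z^2$ for the vertex $(6+s-t,\zeta^{1+s+t})$. The arrows $\alpha$, $\alpha^*$, $\eps$ have degrees $(-1,0)$, $(0,-1)$, $(1,1)$, and the relations of the generalized preprojective algebra say that they commute. For $1\leq j\leq6$ set
\begin{gather*}
p_j=(j,7-j),\qquad q_j=p_j-(1,1),\\
\Sigma_0=\{(s,t)\in\N^2\,;\,s+t\leq5\},\qquad \Sigma=\Sigma_0\cup\{p_1,\dots,p_6\}.
\end{gather*}
The $q_j$ are the points of $\Sigma_0$ with $s+t=5$, and $\Sigma$ has no point with $s+t=6$. Let $\Pi_\Sigma$ be the quotient of the generalized preprojective algebra by the idempotents of the vertices outside $\Sigma$. It is finite dimensional, and its modules are nilpotent. For $J\subset\{1,\dots,6\}$ and $r=1,2$, set
$$v(r,J)=r\sum_{p\in\Sigma_0}\delta_p+(r-1)\sum_{j\in J}\delta_{p_j}+2\sum_{j\notin J}\delta_{p_j}.$$

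\begin{lemma}\label{lem:dims}
\hfill
\begin{enumerate}
\item For $p\in\Sigma$, the dimension of $L_{\delta_p}$ is $4$ if $p=(0,0)$, it is $2$ if $p=p_j$, and it is $0$ otherwise. Further $L_{\delta_{p_j}+\delta_{q_j}}=0$.
\item The dimension of $L_{v(1,J)}$ is $4$ if $J=\emptyset$, and $0$ if $|J|=2$.
\item The dimension of $L_{v(2,J)}$ is $1$ if $|J|=4$, and $0$ if $|J|=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply (N). The space $W$ has a piece $W_0$ of dimension $4$ and six pieces $W_j$ of dimension $2$. For $V$ supported on $\Sigma$, the framing maps are
$$a:V_{(0,0)}\to W_0,\qquad a:V_{p_j}\to W_j,\qquad a^*:W_j\to V_{q_j}.$$
In (a) we have $\fM_v=\fL_v$, and by stability this variety is $\PP(W_0)$, or $\PP(W_j)$, or is empty.

Let $v=v(r,J)$. The equation $\mu=0$ says that $\alpha$ and $\alpha^*$ commute on $\Sigma_0$, and that $a^*a$ vanishes on each $V_{p_j}$. By stability, the maps $a\alpha^s\alpha^{*t}$ identify all $V_{(s,t)}$ with $(s,t)\in\Sigma_0$ with one $r$-dimensional subspace $R\subset W_0$. Also $a$ identifies $V_{p_j}$ with a subspace $R_j\subset W_j$. So $\fM_v$ is the total space of the vector bundle
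$$\bigoplus_{j\in J}\Hom(W_j/R_j,R)\qquad\text{over}\qquad\Gr(r,W_0)\times\prod_{j\in J}\Gr(r-1,W_j),$$
and $\fL_v$ is the zero section. Hence $\dim L_v$ is the rank of the multiplication by the top Chern class of this bundle on the cohomology of the base.

For $r=1$ the base is $\PP^3$ and the bundle has rank $2|J|$, which gives (b). For $r=2$ the base has dimension $4+|J|$ and the bundle has rank $2|J|$. If $|J|=5$ the class vanishes. If $|J|=4$ it has top degree. Integrating over the four projective lines gives $\int_{\Gr(2,4)}c_1(R^\vee)^4=2$, so the rank is $1$.
\end{proof}

\subsection{Quiver Grassmannians}
Let $\Gr_v(E)$ be the variety of submodules of dimension $v$ of a module $E$. For a family of planes $\ell_j\subset\C^4$, that is, of lines in $\PP^3$, let
$$T_J=\{R\in\Gr(2,4)\,;\,R\cap\ell_j\neq0\text{ for all }j\in J\}$$
be the variety of common transversals. The computation which ends the next proof is a complex version of Menger's argument on pseudo-linear quadruples \cite{M28}.

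\begin{lemma}\label{lem:six}
There are no six pairwise disjoint lines in $\PP^3$ such that $\chi(T_J)=1$ whenever $|J|=4$, and $\chi(T_J)=0$ whenever $|J|=5$.
\end{lemma}

\begin{proof}
Suppose that such lines exist. Let $G$ be the Gram matrix of their Pl\"ucker vectors for the Pl\"ucker form on $\Lambda^2\C^4$. Then $G_{jj}=0$, and $G_{jk}\ne0$ for $j\neq k$. Let $G_J$ be the principal submatrix indexed by $J$. The variety $T_J$ is the projective zero set of the Pl\"ucker form on the orthogonal of the vectors indexed by $J$. This orthogonal has dimension $m\geq6-|J|$.

The projective zero set of a quadratic form on $\C^m$ has Euler characteristic $m$ if the rank is even, and $m-1$ if it is odd. If $|J|=5$, then $m=1$ and the form is nondegenerate, so $\det G_J\neq0$. If $|J|=4$, then $m=2$ and the form has rank $1$, so $\det G_J=0$.

Rescale the vectors so that $G_{j6}=1$ for $j\leq5$. The last two vectors span a hyperbolic plane. The projections of the first four to its orthogonal have the Gram matrix
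$$B_{jk}=G_{jk}-G_{j5}-G_{k5},\qquad 1\leq j,k\leq4.$$
We have $B_{jj}\neq0$, and $\det G_{J\cup\{5,6\}}=-\det B_J$ for $J\subset\{1,2,3,4\}$. So the principal minors of $B$ of size $2$ vanish, and those of size $3$ do not. Write $B_{jj}=t_j^2$. Then $B_{jk}=\sigma_{jk}t_jt_k$ with $\sigma_{jk}=\pm1$, and
$$\det B_{\{j,k,l\}}=2(t_jt_kt_l)^2(\sigma_{jk}\sigma_{kl}\sigma_{jl}-1).$$
Thus $\sigma_{jk}\sigma_{kl}\sigma_{jl}=-1$ for all distinct $j,k,l$. Choose the signs of $t_2,t_3,t_4$ so that $\sigma_{1k}=-1$. Then all $\sigma_{jk}$ are $-1$, and
$$G_{jk}=B_{jk}-\tfrac12(B_{jj}+B_{kk})=-\tfrac12(t_j+t_k)^2.$$
Heron's formula now gives
$$0=\det G_{\{j,k,l,6\}}=-4\,t_jt_kt_l\,(t_j+t_k+t_l).$$
So any three of $t_1,\dots,t_4$ have sum zero. Hence all $t_j$ vanish, a contradiction.
\end{proof}

\begin{proposition}\label{prop:noGr}
No finite dimensional $\Pi_\Sigma$-module $E$ satisfies $\chi(\Gr_v(E))=\dim L_v$ for all $v$ supported on $\Sigma$.
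\end{proposition}

\begin{proof}
Suppose that $E$ does. The variety $\Gr_{\delta_p}(E)$ is the projective space of the socle at $p$. By Lemma \ref{lem:dims}(a), the socle has dimension $4$ at $(0,0)$, dimension $2$ at each $p_j$, and is zero elsewhere. No arrow leaves $p_j$ inside $\Sigma$, so $\dim E_{p_j}=2$.

We claim that $E'=\Ker\alpha\cap\Ker\alpha^*$ is the socle. Otherwise there is a homogeneous $n\in E'$ such that $\eps n$ is a nonzero element of the socle. It must lie in some $E'_{q_j}$. The map $\eps$ is injective on $E'_{q_j}$, because the socle vanishes at $q_j$. So $\Gr_{\delta_{p_j}+\delta_{q_j}}(E)=\PP(E'_{q_j})$ has positive Euler characteristic. This contradicts Lemma \ref{lem:dims}(a).

Any nonzero vector is sent to a nonzero element of $E'$ by some monomial in $\alpha,\alpha^*$. So $\alpha^s\alpha^{*t}$ embeds $E_{(s,t)}$ in $E_{(0,0)}=\C^4$ for each $(s,t)\in\Sigma_0$. Under these embeddings, $\alpha$ and $\alpha^*$ become inclusions. If $s+t\leq3$ and $n\in E_{(s,t)}$, then $\alpha^{s+1}\alpha^{*t+1}\eps n=\eps\alpha^{s+1}\alpha^{*t+1}n=0$, so $\eps n=0$. If $s+t=4$, the target of $\eps$ is not in $\Sigma$. Thus the only components of $\eps$ which can be nonzero are the maps $\xi_j:E_{q_j}\to E_{p_j}$.

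It follows that $\Gr_{v(r,J)}(E)$ is the variety of tuples $(R,(R_j)_{j\in J})$ such that
$$R\subset\bigcap_{p\in\Sigma_0}E_p,\qquad\xi_j(R)\subset R_j\subset E_{p_j},\qquad\dim R=r,\qquad\dim R_j=r-1.$$
We apply Lemma \ref{lem:dims}(b). Taking $J=\emptyset$ gives $E_p=\C^4$ for all $p\in\Sigma_0$. Set $\ell_j=\Ker\xi_j$, which has dimension at least $2$. Taking $|J|=2$ gives $\ell_j\cap\ell_k=0$ for $j\neq k$. So the $\ell_j$ define six pairwise disjoint lines in $\PP^3$.

Finally, let $r=2$ and $|J|\geq4$. A plane $R\in T_J$ differs from each $\ell_j$ with $j\in J$, since it meets the others. So $\xi_j(R)$ is a line, and it must be $R_j$. Hence $\Gr_{v(2,J)}(E)\to T_J$ is bijective. Lemma \ref{lem:dims}(c) now contradicts Lemma \ref{lem:six}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Part (b) follows from Proposition \ref{prop:noGr}, applied to the largest submodule of $E$ supported on $\Sigma$.

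For (a), we identify the nilpotent critical points with a quiver Grassmannian, as in \cite{ST11} and \cite[\S4]{VV1}. Let $v$ be supported on $\Sigma$. On $\tL_v$ we have $A^+=0$. So only the framing terms which are linear in the path functions contribute to $df$, and they contribute only to the derivative along $A^+$. Hence $\crit(f)\cap\tL_v$ consists of the $\Pi_\Sigma$-modules $V$ of dimension $v$ with a stable map $A^-$, such that certain linear forms on $V$ vanish. These forms are linear combinations of the components of the maps $A^-\pi$, with coefficients which do not depend on $v$.

Let $\widehat E$ be the injective $\Pi_\Sigma$-module such that $\Hom_{\Pi_\Sigma}(V,\widehat E)$ is the space of graded maps $V\to W^-$. It is finite dimensional. Stable pairs $(V,A^-)$ correspond to submodules of $\widehat E$, and the linear forms above are restrictions of fixed linear forms on $\widehat E$. Let $E$ be the largest submodule of $\widehat E$ on which they vanish. We obtain a bijective morphism
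$$\Gr_v(E)\to\crit(f)\cap\tL_v$$
for each $v$ supported on $\Sigma$. By Proposition \ref{prop:noGr}, there is such a $v$ with $\chi(\crit(f)\cap\tL_v)\neq\dim L_v$. Proposition \ref{prop:monodromy} then gives $\dim\cH_v>\dim L_v$. \qed

\appendix
\section{Representations of shifted quantum loop groups}
Fix $d\in\Z^I$. The shifted quantum loop group $\mathrm U^d_\zeta(L\mathfrak g)$ of \cite{FT19} is generated by the coefficients of the series
$$x_i^\pm(z)=\sum_{n\in\Z}x^\pm_{i,n}z^{-n},\qquad\psi^+_i(z)=\sum_{n\geq0}\psi^+_{i,n}z^{-n},\qquad\psi_i^-(z)=\sum_{n\leq d_i}\psi^-_{i,n}z^{-n},$$
and by the inverses of $\psi^+_{i,0}$ and $\psi^-_{i,d_i}$. We set $\psi^\pm_{i,n}=0$ outside these ranges. The $\psi^\pm_{i,n}$ commute with each other, and for $\epsilon=+,-$ we have
\begin{gather}
(z-\zeta^{\pm c_{ij}}u)\,\psi^\epsilon_i(z)\,x_j^\pm(u)=(\zeta^{\pm c_{ij}}z-u)\,x^\pm_j(u)\,\psi_i^\epsilon(z),\label{eq:A1}\\
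(\zeta-\zeta^{-1})[x^+_{i,m},x^-_{j,n}]=\delta_{ij}(\psi^+_{i,m+n}-\psi^-_{i,m+n}).\label{eq:A2}
\end{gather}
The remaining relations involve only the $x^+$ or only the $x^-$. We do not need their form.

An $\ell$-weight is a tuple $\Psi=(\Psi_i)_{i\in I}$ of rational functions which are regular and nonzero at $\infty$. Let $d_i=-\ord_0\Psi_i$. There is a unique simple $\mathrm U^d_\zeta(L\mathfrak g)$-module $L(\Psi)$ generated by a vector which is killed by the $x^+_{i,n}$, and on which $\psi^+_i(z)$, $\psi^-_i(z)$ act by the expansions of $\Psi_i$ at $\infty$ and at $0$. These modules are exactly the simple objects of the category $\cO$, see \cite[\S4]{H23}. Set
\begin{equation}\label{eq:g}
g_{ij}(z,u)=\frac{\zeta^{-c_{ij}}z-u}{z-\zeta^{-c_{ij}}u}.
\end{equation}
For $v\in\Z I^\sharp$, let $A^{-v}$ be the $\ell$-weight with $i$-th component $\prod_{(j,\lambda)}g_{ij}(z,\lambda)^{v_{j,\lambda}}$. The map $v\mapsto A^{-v}$ is injective. Indeed, if $v\neq0$, choose $(i,\lambda)$ in its support such that the support contains no $(j,\zeta^k\lambda)$ with $k>0$. Then the $i$-th component has order $v_{i,\lambda}$ at $\zeta^2\lambda$. We write $L(\Psi)_v$ for the generalized eigenspace of the $\psi^\pm_{i,n}$ with $\ell$-weight $\Psi A^{-v}$.

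Let $Y_{i,\lambda}$ be the $\ell$-weight whose $i$-th component is $(\zeta z-\lambda)/(z-\zeta\lambda)$ and whose other components are $1$. For $w\in\N I^\sharp$ set $\Psi_w=\prod_pY_p^{w_p}$. Up to twists by signs, the modules $L(\Psi_w)$ are the finite dimensional simple modules of the quantum loop group.

\end{document}
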